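\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F_2}
\newcommand{\bT}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sC}{\mathsf C}
\newcommand{\sw}{\mathrm{sw}}
\newcommand{\tH}{\widetilde{\mathit{HMR}}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Arf}{Arf}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\nullity}{null}

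\title{Counting real monopoles and the Alexander polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Li's formula, which expresses the Euler characteristic of the framed real monopole Floer homology of a link through the value of its Alexander polynomial at $\sqrt{-1}$. We treat the Euler characteristic as an Euler number, and deform the three-dimensional Seiberg--Witten equations until all solutions are flat in the region where a surgery takes place. The skein relation then follows from the fact that three circles in a torus bound two triangles. No exact triangle, cobordism map or nonlinear gluing theorem is needed.
\end{abstract}

\maketitle

\section{Introduction}

Real Seiberg--Witten theory counts monopoles that are preserved by an involution. Miyazawa~\cite{Miyazawa} used one such count to detect exotic embeddings of $\mathbb{RP}^2$ in $S^4$, and computed it from an invariant $|\deg(K)|$ of classical knots. Up to sign, this invariant is an Euler characteristic of the framed real monopole Floer homology $\tH$ of the double branched cover.

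To add such Euler characteristics over all real spin$^c$ structures, one needs an absolute mod-two grading. Srivastava~\cite{Srivastava} found one in the real Heegaard Floer homology of Guth and Manolescu~\cite{GM}, and computed the total from the Alexander polynomial at $i=\sqrt{-1}$. On the monopole side, Li~\cite{Li26} constructed the framed groups with several basepoints, Li and Manolescu~\cite{LM} graded them, and Li~\cite{LiAlex} proved the following formula.

\begin{thm}[Li]\label{thm:main}
Let $L\subset S^3$ be an oriented link, and let $\mathbf p$ consist of one point on each component. Then
\[
\widehat\chi\bigl(\tH(\Sigma_2(L),\mathbf p)\bigr)=(-i\sqrt2)^{|L|-1}\Delta_L(i).
\]
\end{thm}

Here $\widehat\chi$ is taken in the normalized grading of \cite{LM}, recalled in \S\ref{ssec:grading}. The convention on the right is $\Delta_L(i)=\nabla_L(i\sqrt2)$, where the Conway polynomial equals $1$ on the unknot and satisfies $\nabla_{L_+}-\nabla_{L_-}=z\nabla_{L_0}$.

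The proof in \cite{LiAlex} lifts the skein relation to Floer homology. It constructs two new Floer theories, compares them with $\tH$, establishes exact triangles for them, and proves a connected sum theorem. We give a proof that bypasses all of these results, and does not recover them. It involves no trajectories, and dimension four enters only through indices of linear operators. From real Floer theory we use only the definition and invariance of the graded group. There are three ingredients.

\subsubsection*{A weighted count}
For a Seifert surface $F$ of genus $g$, we write $2^g$ times the Euler characteristic as a weighted Euler number $\Theta$ of the Seiberg--Witten equations. The weight is a Gauss sum over $H_1(F;\F)$. It absorbs all basepoints but one, so that self-crossings and crossings of different components need not be distinguished.

\subsubsection*{Flattening}
An Euler number survives deformations that are not of gradient type. We replace the quadratic term in the curvature equation by its projection to the coclosed forms supported away from the surgery region. A short estimate (Lemma~\ref{lem:estimate}) shows that compactness is preserved. Afterwards every solution is exactly flat in the surgery region, and removing that region is a linear problem for the Dirac operator.

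\subsubsection*{Two triangles}
The deformed equations on a knot exterior cut out a $1$-manifold, which maps to the torus of flat connections on the boundary. The invariant of a Dehn filling is its intersection number with a circle. The three circles of a surgery triad bound two triangles, and the triangles avoid the one flat connection that has harmonic spinors (Figure~\ref{fig:triangles}). This gives a linear relation among the three invariants.

\subsubsection*{Earlier work}
The outline of the induction is taken from \cite{LiAlex}, which follows arguments such as \cite{KMalex}. In particular, the three surgeries, the removal of an $S^1\times S^2$ summand, and the use of handle attachments to compare caps all appear there. Intersecting the moduli space of a knot exterior with lines in a torus goes back to Floer~\cite{BD}; for Seiberg--Witten theory see \cite{MMS,CMW}. The projection of the quadratic term replaces the nonlinear analysis on toroidal ends in those papers. The rotation of two necks in \S\ref{ssec:reduction} is the excision device used by Bauer~\cite{Bauer}, who also deforms the quadratic term along a neck. The decay argument in Lemma~\ref{lem:estimate} is the classical one for Saint-Venant's principle~\cite{Toupin}.

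\subsection{Organization of the paper}
Section~\ref{sec:euler} introduces $\Theta$. Section~\ref{sec:flat} carries out the flattening, and Section~\ref{sec:surgery} proves the surgery relation. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:alex}.

\subsection{Statement of AI use}
The argument and the text of this paper were produced by an AI model.

\section{The Euler characteristic as an Euler number}\label{sec:euler}

\subsection{Real configurations}
Let $\bar Y$ be a closed connected oriented $3$-manifold. Let $F\subset\bar Y$ be a compact connected oriented surface of genus $g$, with boundary components $C_1,\dots,C_n$, where $n\ge1$. Choose $p_j\in C_j$ and put $\mathbf p=\{p_1,\dots,p_n\}$. Cutting along $F$ defines a double cover $Y\to\bar Y$ branched over $\partial F$, with involution $\tau$. All metrics are $\tau$-invariant.

A real spin$^c$ structure carries an antilinear involution of its spinor bundle that covers $\tau$ and respects Clifford multiplication. Unless stated otherwise, spinors, connections and isomorphisms are compatible with this involution, and differential forms are real-valued and anti-invariant. We write $H^*(\,\cdot\,)^-$ for anti-invariant real cohomology. A \emph{marking} at $p_j$ identifies the spinors at $p_j$ with a standard model. There are two markings, and they differ by a sign.

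Let $\Omega_A$ be $1/2i$ times the curvature of $A$ on the determinant line, so that $\Omega_{A+ia}=\Omega_A+da$. We call $A$ \emph{flat} if $\Omega_A=0$. Define the $1$-form $q(\Phi)$ by $\langle q(\Phi),a\rangle=\frac12\langle ia\cdot\Phi,\Phi\rangle$. In the conventions of \cite[\S4]{KM}, the Chern--Simons--Dirac functional has gradient $(*\Omega_A+q(\Phi),D_A\Phi)$. We have $|q(\Phi)|=\frac12|\Phi|^2$, and $d^*q(\Phi)=0$ whenever $D_A\Phi=0$. With $s$ the scalar curvature, the Weitzenb\"ock formula is
\begin{equation}\label{eq:weitz}
\|D_A\Phi\|^2=\|\nabla_A\Phi\|^2+\frac14\int s|\Phi|^2-2\langle *\Omega_A,q(\Phi)\rangle .
\end{equation}
Unlabelled norms are $L^2$ norms.

\subsection{The absolute grading}\label{ssec:grading}
Let $M$ be a compact connected oriented $4$-manifold with $\partial M=-\bar Y$. Push $F$ into a collar of the boundary, and take the double branched cover defined by cutting along the trace of the push. We call the result $W$ a \emph{cap}. It has boundary $-Y$ and fixed set $F$, and it contains two exchanged copies of $M$. The cap is \emph{admissible} if $H_1(M;\Z)=0$.

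Suppose that $D_A$ is invertible and that the real spin$^c$ structure of $A$ has been extended over $W$. Write $\ind(W,A)$ for the $L^2$ index of the Dirac operator on $W$ with a cylindrical end attached. This index, taken over $\R$ on real spinors, equals the complex index on all spinors.

We use the following facts from \cite{Li26,LM}.

\begin{enumerate}[leftmargin=*,label=(\Roman*)]
\item\label{in:gens} \cite{Li26} The complex defining $\tH(Y,\mathbf p)$ is generated by the critical points, all nondegenerate, of a tamely perturbed Chern--Simons--Dirac functional. These are taken among the isomorphism classes of configurations marked at every point of $\mathbf p$, in all real spin$^c$ structures.

\item\label{in:spin} \cite[\S\S2--3]{LM} Every real spin$^c$ structure on $Y$ extends over an admissible cap. An extension $\mathfrak t$ determines a spin structure $\mathfrak s_{\mathfrak t}$ on $F$. This is built locally from the spinors along $F$ and the normal framing given by the push, and the automorphism $-1$ of $\mathfrak t$ acts on it as $-1$. The markings and the order of the $C_j$ extend $\mathfrak s_{\mathfrak t}$ to a spin structure $\widehat{\mathfrak s}_{\mathfrak t}$ on the closed surface $\widehat F$ obtained by attaching a connected planar surface to $\partial F$. Negating the marking at $p_j$ changes $\widehat{\mathfrak s}_{\mathfrak t}$ by the Poincar\'e dual of $C_j$.

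\item\label{in:gr} \cite[Theorem~1.1]{LM} For a configuration $\alpha$, let $\gr_{SW}(\alpha)$ be the index of the linearized real Seiberg--Witten equations on an admissible cap $W$, with boundary condition given by $\alpha$. Let $b_R^+$ and $b_R^1$ be the anti-invariant Betti numbers of $W$. Then
\[
\gr^{(2)}(\alpha)=\gr_{SW}(\alpha)+b_R^+-b_R^1+\Arf(\widehat{\mathfrak s}_{\mathfrak t})\pmod 2
\]
is independent of $W$ and $\mathfrak t$. It grades $\tH(Y,\mathbf p)$, and depends on $F$ only through its relative homology class. If $D_A$ is invertible, then $\gr^{(2)}(A,0)=\ind(W,A)+\Arf(\widehat{\mathfrak s}_{\mathfrak t})$.
\end{enumerate}

Let $\chi(\bar Y,F)$ be the Euler characteristic in this grading. For a link $L=\partial F$ in $S^3$, the left side of Theorem~\ref{thm:main} is by definition the link invariant
\begin{equation}\label{eq:normalization}
\widehat\chi(L)=(-1)^{\epsilon(L)}\chi(S^3,F),\qquad
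\epsilon(L)=\tfrac12\bigl(-\sigma(L)-\nullity(L)-|L|+1\bigr).
\end{equation}
The signature and nullity are those of the symmetrized Seifert form, and the positive Hopf link has $\sigma=-1$.

\subsection{Weights}
For a family $D_A$ of real self-adjoint Fredholm operators, the orientations of $\det D_A$ define a local system of infinite cyclic groups. A \emph{weight} is a section of this local system. Where $D_A$ is invertible the fibre is canonically $\Z$, and transport along a path between two such points is $(-1)^{\mathrm{sf}}$, where $\mathrm{sf}$ is the spectral flow.

Each space of connections used below is preserved by adding forms supported in some fixed invariant open set. It follows that each of its components contains a smooth $A$ with $D_A$ invertible. Indeed, suppose that $0\ne\Phi\in\ker D_A$, and let $a=\psi\,q(\Phi)$ for an invariant bump function $\psi\ge0$ in that open set. By unique continuation $\int\langle ia\cdot\Phi,\Phi\rangle>0$, so $D_{A+ita}$ has smaller kernel than $D_A$ for small $t\neq0$. A weight is therefore the same as an integer-valued function on the invertible locus that changes by $(-1)^{\mathrm{sf}}$ along paths.

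Let $\cA(Y)$ be the space of isomorphism classes of $L^2_1$ connections, in all real spin$^c$ structures, marked at $p_1$ only. A marked connection has no nontrivial automorphism, so $\cA(Y)$ is a Hilbert manifold. Let $Q_{\mathfrak t}$ be the quadratic form of $\mathfrak s_{\mathfrak t}$~\cite{Johnson}. When $D_A$ is invertible, put
\begin{equation}\label{eq:weight}
\omega_Y(A)=(-1)^{\ind(W,A)}\sum_{y\in H_1(F;\F)}(-1)^{Q_{\mathfrak t}(y)}.
\end{equation}

\begin{lem}\label{lem:weight}
The function $\omega_Y$ is a weight. It can be computed from any cap, admissible or not, and any extension $\mathfrak t$ over that cap. Moreover
\[
\omega_Y(A)=2^g\sum(-1)^{\gr^{(2)}(A,0)},
\]
where the sum is over the $2^{n-1}$ choices of markings at $p_2,\dots,p_n$.
\end{lem}

\begin{proof}
First let $W$ be admissible. The surface $\widehat F$ has genus $g+n-1$, so the quadratic form $\widehat Q$ of $\widehat{\mathfrak s}_{\mathfrak t}$ satisfies
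\[
2^{g+n-1}(-1)^{\Arf(\widehat{\mathfrak s}_{\mathfrak t})}=\sum_{y\in H_1(\widehat F;\F)}(-1)^{\widehat Q(y)}.
\]
Negating the marking at $p_j$ adds $y\cdot C_j$ to $\widehat Q(y)$. Summing over the markings leaves only the classes $y$ orthogonal to all $C_j$, each counted $2^{n-1}$ times. These classes form the subspace $H_1(F;\F)$. This proves the formula, and \ref{in:gr} gives independence of $W$ and $\mathfrak t$. Additivity of the index shows that $\omega_Y$ is a weight.

For a general cap, replace both copies of $M$ by a manifold with $H_1=0$, over which every spin$^c$ structure on $\bar Y$ extends. This does not affect $Q_{\mathfrak t}$. By excision the two replacements change the complex index by the same integer, so its parity is unchanged.
\end{proof}

\subsection{The Euler number}
Let $\cZ(Y)$ be the space of coclosed $L^2$ $1$-forms, and let $P_Y$ be the orthogonal projection to it. On the bundle of $L^2_1$ spinors over $\cA(Y)$, consider the section
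\begin{equation}\label{eq:section}
\sw_P(A,\Phi)=\bigl(*\Omega_A+Pq(\Phi),\,D_A\Phi\bigr)\in\cZ\oplus L^2,
\end{equation}
for now with $\cZ=\cZ(Y)$ and $P=P_Y$. Its zeros are the real monopoles, which form a compact set.

The tangent space $\cT$ of the space of connections consists of $1$-forms modulo exact forms. Up to a compact operator, the derivative of \eqref{eq:section} is $\delta\oplus D_A$, where $\delta=*d\colon\cT\to\cZ$. The operator $\delta$ has index zero, and the form
\[
B(a,a')=\langle a,\delta a'\rangle=\int a\wedge da'
\]
is symmetric. The $L^2$ pairing thus identifies $\coker\delta$ with the dual of $\ker\delta$. A \emph{negative} definite form on $\ker\delta$ gives an isomorphism $\ker\delta\to\coker\delta$, and hence an orientation of $\det\delta$. We call this the \emph{standard orientation}.

On each component, a nonzero weight amounts to an orientation of $\det D_A$ and a positive multiplicity. So a weight and an orientation of $\det\delta$ define an \emph{Euler number}, the weighted count of zeros of a small transverse perturbation; see for instance \cite{CMS}. It is invariant under homotopies with compact total zero set. If the image of the section in a quotient bundle is transverse to zero, we may restrict to the zero locus of that image; in particular we may add or remove an invertible linear summand. The choice of Sobolev completion is immaterial, since we can perturb by finitely many smooth sections, after which all zeros are smooth.

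Let $\Theta(\bar Y,F)$ be the Euler number of $\sw_{P_Y}$ for the weight $\omega_Y$ and the standard orientation. By homotopy invariance it does not depend on the metric.

\begin{prop}\label{prop:theta}
$\Theta(\bar Y,F)=2^g\chi(\bar Y,F)$.
\end{prop}

\begin{proof}
The configurations marked at all of $\mathbf p$ form a $2^{n-1}$-sheeted cover of those marked at $p_1$. By Lemma~\ref{lem:weight}, $2^{-g}\Theta$ is the Euler number on this cover for the weight $(-1)^{\ind(W,A)+\Arf(\widehat{\mathfrak s}_{\mathfrak t})}$.

The Laplacian is invertible on anti-invariant functions. Hence $(a,\Psi)\mapsto(P_Ya,\Psi)$ is an isomorphism from the orthogonal complement of a gauge orbit to $\cZ(Y)\oplus L^2$. It takes the gradient of the Chern--Simons--Dirac functional to $\sw_{P_Y}$. Turning on a tame perturbation preserves compactness of the critical set in each spin$^c$ structure~\cite[\S10.7]{KM}. So the Euler number is a signed count of the generators in \ref{in:gens}.

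To find the sign of a generator $\alpha$, choose $A$ in the same component with $D_A$ invertible, and let $\pi$ be the projection to harmonic $1$-forms. The invertible operator $\delta-\pi$ represents the standard orientation. The sign of $\alpha$ is therefore $(-1)^{\mathrm{sf}+\ind(W,A)+\Arf(\widehat{\mathfrak s}_{\mathfrak t})}$, where $\mathrm{sf}$ is the spectral flow from the Hessian at $\alpha$ to $(\delta-\pi)\oplus D_A$.

Now use $(\delta-\pi)\oplus D_A$ as the limiting operator on the end $(-\infty,0]\times Y$ of $W$. The shift by $-\pi$ has the effect of admitting $1$-forms that are asymptotic to harmonic forms on $Y$. With this condition, $d^*\oplus d^+$ has index $b^1_R-b^+_R$ on anti-invariant forms~\cite[\S4]{APS}. Thus $\gr_{SW}(\alpha)\equiv\mathrm{sf}+\ind(W,A)+b_R^1-b_R^+$, and the sign of $\alpha$ is $(-1)^{\gr^{(2)}(\alpha)}$.
\end{proof}

\section{Flattening}\label{sec:flat}

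\subsection{Fillings and flat connections}
Suppose that $Y=K\cup_\Sigma N$ is an invariant decomposition, where $K$ is connected and contains $p_1$ in its interior. Suppose that the \emph{filling} $N$ is one of the following:
\begin{enumerate}[leftmargin=3em]
\item[(T)] two solid tori exchanged by $\tau$, with $\Sigma=T\sqcup\tau T$;
\item[(B)] two balls, on each of which $\tau$ is a half-turn;
\item[(S)] $[0,1]\times S^2$, on which $\tau$ is a half-turn of $S^2$.
\end{enumerate}
In all cases $H^2(N)^-=0$. Fix a metric on $K$ that is a product near $\Sigma$, with flat tori or round spheres as boundary. Extend it over $N$ with $s\ge0$, again as a product near $\Sigma$. For a ball, use a rounded-off cylinder. For a solid torus with any given meridian, write $T=(S^1\times\R)/\Z$ with $S^1$ the meridian, and fill $S^1$ by a rotationally symmetric disc of nonnegative curvature.

For a length $R$, to be fixed in Lemma~\ref{lem:estimate}, and for $r\ge1$, put
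\[
X=K\cup([0,R]\times\Sigma),\qquad
Y(r)=X\cup([0,r]\times\Sigma)\cup N,\qquad
X^*=X\cup([0,\infty)\times\Sigma).
\]
Let $\cZ(X)$ be the orthogonal complement of $dL^2_1(X)$ in the $L^2$ $1$-forms on $X$. Extension by zero identifies $\cZ(X)$ with the space of coclosed forms on $Y(r)$ that are supported in $X$. Let $P_X$ be the orthogonal projection to $\cZ(X)$. The form $P_Xq$ depends only on $q|_X$, and not on the filling.

Let $\cA_N\subset\cA(Y(r))$ consist of the connections that are flat outside $X$. Define $\cA(X^*)$ in the same way on $X^*$. We use gauges in which these connections are translation invariant on the added necks and ends. Then $\cA_N$ is independent of $r$, and there is a restriction map $\cA_N\to\cA(X^*)$.

In case (T), identify the flat spin$^c$ connections on $\R\times T$ with $\bT=H^1(T;\R)/H^1(T;\Z)$, taking the translation-invariant spin structure as the origin. Restriction to the end gives a map $\hol\colon\cA(X^*)\to\bT$. It is a fibre bundle, because adding cut-off harmonic forms from $\Sigma$ lifts the translations of $\bT$.

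\begin{lem}\label{lem:flat}
\leavevmode
\begin{enumerate}[leftmargin=*,label=(\roman*)]
\item In case \textup{(T)}, with meridian $\mu$, restriction identifies $\cA_N$ with $\hol^{-1}\{\theta:\theta(\mu)=\frac12\}$. In case \textup{(B)} it identifies $\cA_N$ with $\cA(X^*)$. In case \textup{(S)} it is a double cover, whose sheets differ by regluing with $-1$ along one sphere.
\item The equation $*\Omega_A=0$ in $\cZ(Y(r))/\cZ(X)$ cuts out $\cA_N$ transversely. Hence $\delta\colon T\cA_N\to\cZ(X)$ has the same kernel and cokernel as $\delta$ on $Y(r)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Real data on an exchanged pair of manifolds are ordinary data on one of them. On a spin manifold, flat spin$^c$ connections are twists of the spin connection by flat line bundles. A spin structure on a solid torus is antiperiodic along the meridian, which gives case (T).

On an invariant sphere, ball or spherical shell, a flat connection is isomorphic to the spin connection. The real structures preserving it are the constant unit multiples of $j\hat\tau$, where $j$ is the quaternionic structure and $\hat\tau$ is a spin lift of $\tau$. They are all isomorphic, with automorphism group $\{\pm1\}$. The gluing is therefore a choice of sign on each of the two spheres. Automorphisms over $N$ absorb both signs in case (B), and only a common sign in case (S).

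(ii) Let $\zeta\in\cZ(Y(r))$. By the Hodge decomposition and $H^2(N)^-=0$, there is an $L^2_1$ form $a$ with $\zeta=*da$ outside $X$. Then $\zeta-\delta a\in\cZ(X)$.
\end{proof}

For a flat connection, spinors along $\Sigma$ satisfy
\begin{equation}\label{eq:gap}
\int_\Sigma|\nabla_A\phi|^2+\tfrac14s|\phi|^2\ \ge\ \kappa\int_\Sigma|\phi|^2
\end{equation}
for some $\kappa>0$, provided in case (T) that $\hol(A)$ stays in a compact subset of $\bT\setminus\{0\}$. We always impose this proviso; it holds on $\cA_N$ by Lemma~\ref{lem:flat}. Then $D_A$ is Fredholm on $X^*$, and \eqref{eq:section} with $P=P_X$ and $\cZ=\cZ(X)$ defines a Fredholm section $\sw_X$ on the bundle of $L^2_1(X^*)$ spinors.

\subsection{Compactness}

\begin{lem}\label{lem:estimate}
There are constants $R$ and $C$, depending only on $K$ and its metric, with the following property. Let $(A,\Phi)$ be a configuration on $Y(r)$ or $X^*$, write $q=q(\Phi)$, and suppose that
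\[
D_A\Phi=0,\qquad -\langle *\Omega_A,q\rangle\ge\|P_Xq\|^2 .
\]
Then, with $K^c$ the complement of $K$,
\[
\|\Phi\|_{L^2(K)}^2+\|\nabla_A\Phi\|^2+\int_{K^c}s|\Phi|^2+\|P_Xq\|^2\le C.
\]
\end{lem}

\begin{proof}
Put $\nu=\|\Phi\|^2_{L^2(K)}$. The constants $c_k$ below are independent of $R\ge1$, of $r$ and of the filling. By \eqref{eq:weitz},
\begin{equation}\label{eq:energy}
\|\nabla_A\Phi\|^2+\frac14\int_{K^c}s|\Phi|^2+2\|P_Xq\|^2\le c_1\nu .
\end{equation}
All three terms are nonnegative, so it suffices to bound $\nu$. Kato's inequality gives $\|d|\Phi|\|^2\le c_1\nu$, and integration along the neck gives $\|\Phi\|^2_{L^2(X)}\le c_2R^2\nu$. The Sobolev embedding $L^2_1(X)\subset L^4(X)$ is uniform in $R$, so
\begin{equation}\label{eq:poly}
\|q\|_{L^2(X)}\le c_3R^2\nu .
\end{equation}

Write $q|_X=P_Xq+du$. Since $q$ is coclosed, $u$ is harmonic. We claim that $du$ has zero flux through each component of each slice $\{t\}\times\Sigma$. For a sphere this follows from anti-invariance. For a torus, pair with $d\psi$, where $\psi$ is a function of $t$ on that neck, zero before the neck and constant beyond it. We have $\langle P_Xq,d\psi\rangle=0$ because $P_Xq$ is coclosed and supported in $X$, and $\langle q,d\psi\rangle=0$ because $q$ is coclosed and integrable. This proves the claim.

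Let $\mathcal E(t)$ be the integral of $|du|^2$ over $K\cup([0,t]\times\Sigma)$, and let $\bar u$ be the mean of $u$ on each component of a slice. Green's formula, the claim, and the Poincar\'e inequality on $\Sigma$ give
\[
\mathcal E(t)=\int_{\{t\}\times\Sigma}(u-\bar u)\,\partial_tu\ \le\ c_4\,\mathcal E'(t).
\]
Hence $\mathcal E(0)\le e^{-R/c_4}\mathcal E(R)\le e^{-R/c_4}\|q\|^2_{L^2(X)}$. Combining this with \eqref{eq:energy} and \eqref{eq:poly}, we obtain
\[
\nu\le c_5\|q\|_{L^2(K)}\le c_5\bigl(\|P_Xq\|+\mathcal E(0)^{1/2}\bigr)
\le c_5\sqrt{c_1\nu}+c_3c_5R^2e^{-R/2c_4}\,\nu .
\]
Choose $R$ so that the last coefficient is at most $\frac12$. Then $\nu\le4c_1c_5^2$.
\end{proof}

We fix this $R$ from now on.

\begin{lem}\label{lem:proper}
Consider $\sw_X$, or a section \eqref{eq:section} on $Y(r)$ with $P$ bounded. A sequence on which $\|\Omega_A\|+\|\Phi\|$ is bounded and the section tends to zero has a convergent subsequence. Moreover, $\|\Omega_A\|+\|\Phi\|$ is bounded on the zeros of $\sw_X$, and on the zeros of $\sw_{P_X}$ on $Y(r)$ uniformly in $r$.
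\end{lem}

\begin{proof}
The curvature bound leaves finitely many real spin$^c$ structures. The operator $\delta$ is Fredholm, and its kernel is compact modulo gauge. So, after changing gauge and passing to a subsequence, the connections $A_k$ converge to some $A$ weakly in $L^2_1$ on compact sets and uniformly on the ends. By Rellich's lemma, $D_{A_k}\to D_A$ in norm as operators $L^2_1\to L^2$. The elliptic estimate bounds $\Phi_k$ in $L^2_1$. Since $D_A$ is Fredholm and $D_A\Phi_k\to0$, a subsequence of the $\Phi_k$ converges in $L^2_1$. The first component of the section then shows that $\Omega_{A_k}$ converges in $L^2$, so $A_k$ converges.

At the zeros in the last assertion, $*\Omega_A=-P_Xq$. Lemma~\ref{lem:estimate} applies, and bounds $\|\Omega_A\|$ and $\|\Phi\|_{L^2(X)}$. As $A$ is flat outside $X$, inequality \eqref{eq:gap} bounds $\Phi$ on the added neck or end. The Poincar\'e inequality for $|\Phi|$ then bounds it on $N$.
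\end{proof}

The proof of the first assertion also applies to compact families of such sections, and when a compactly supported term of order zero is added to the Dirac operator.

\subsection{Removing the filling}\label{ssec:reduction}

\begin{prop}\label{prop:reduction}
Let $A\in\cA_N$ have invertible Dirac operator on $X^*$. Then $\omega_{Y(r)}(A)$ is defined and constant for large $r$; call its value $\omega_N(A)$. This is a weight on $\cA_N$ for the Dirac operators on $X^*$. The Euler number of $\sw_X$ over $\cA_N$, for this weight and the standard orientation, is $\Theta(\bar Y,F)$.
\end{prop}

\begin{proof}
\emph{Step 1: making the connections flat.} On $Y(r)$, use \eqref{eq:section} with $P=(1-t)P_{Y(r)}+tP_X$ for $t\in[0,1]$. Since $\cZ(X)\subset\cZ(Y(r))$, at a zero we have
\[
-\langle*\Omega_A,q\rangle=(1-t)\|P_{Y(r)}q\|^2+t\|P_Xq\|^2\ge\|P_Xq\|^2 .
\]
For fixed $r$, Lemma~\ref{lem:estimate} bounds $|\Phi|$ in $L^2_1$, and hence bounds $q$ and $\Omega_A$ in $L^2$. The homotopy has compact zero set by Lemma~\ref{lem:proper}. At $t=1$ we may restrict to $\cA_N$ by Lemma~\ref{lem:flat}(ii). Thus $\Theta$ is the Euler number of $\sw_{P_X}$ over $\cA_N$, with spinors on $Y(r)$ and values in $\cZ(X)\oplus L^2$.

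\emph{Step 2: comparing the Dirac operators.} Let $\sC=\R\times\Sigma$, and let $N^*$ be $N$ with cylindrical ends. A connection in $\cA_N$ gives flat connections on both. Their Dirac operators are Fredholm by \eqref{eq:gap}. They are invertible, because by \eqref{eq:weitz} a harmonic $L^2$ spinor is parallel.

Each of $Y(r)\sqcup\sC$ and $X^*\sqcup N^*$ contains two copies of the neck $[0,r]\times\Sigma$, and the complements of the necks are the same. Let $\varphi$ increase from $0$ to $\pi/2$ along $[0,r]$, constant near the ends, with $|\varphi'|\le2/r$. The rotation
\begin{equation}\label{eq:rotation}
(\Phi,\Psi)\longmapsto(\cos\varphi\,\Phi+\sin\varphi\,\Psi,\ -\sin\varphi\,\Phi+\cos\varphi\,\Psi)
\end{equation}
on the necks extends to an $L^2$ isometry from spinors on $Y(r)\sqcup\sC$ to spinors on $X^*\sqcup N^*$, which is the identity over $X$. It carries $D_{Y(r)}\oplus D_\sC$ to $D_{X^*}\oplus D_{N^*}+E$. Here $E$ is symmetric, compactly supported and of order zero, with $\|E\|\le2/r$.

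The homotopy $D^t=D_{X^*}\oplus D_{N^*}+tE$ transports $\omega_{Y(r)}$ to a weight $\omega^r$ for the operators $D_{X^*}$. If $D_{X^*}$ is invertible at $A$, then so is every $D^t$ for all large $r$. For such $r$ we have $\omega^r(A)=\omega_{Y(r)}(A)$, and this number is independent of $r$ because no spectral flow occurs. A weight is determined on a component by one value. So on each component $\omega^r$ is eventually constant, and its limit is $\omega_N$.

\emph{Step 3: comparing the Euler numbers.} Consider the sections
\[
\sw^t(A,\Phi,\Psi)=\bigl(*\Omega_A+P_Xq(\Phi),\,D^t(\Phi,\Psi)\bigr),\qquad t\in[0,1].
\]
Up to invertible linear summands, $\sw^1$ is the section from Step 1 and $\sw^0$ is $\sw_X$. By Lemma~\ref{lem:proper}, the zeros of both lie in a region $\|\Omega_A\|+\|(\Phi,\Psi)\|<C'$ with $C'$ independent of $r$. By the same lemma, $\|\sw^0\|$ has a positive lower bound on the boundary of this region. Since $\|\sw^t-\sw^0\|\le2C'/r$ there, no $\sw^t$ vanishes on the boundary when $r$ is large. The homotopy therefore has compact zero set in the region. Finally, the region meets only finitely many components, and for large $r$ we have $\omega^r=\omega_N$ on all of them.
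\end{proof}

\subsection{Handles}
To compare the weights of two fillings $N,N'$ of $X$, we need one index computation. Suppose that both are of type (T), with meridians meeting once, or that $N$ is of type (S) and $N'$ of type (B). The two closed manifolds are then joined by the cobordism
\[
V=([0,1]\times X)\cup U,\qquad \partial U=N\cup([0,1]\times\Sigma)\cup N'.
\]
In the first case $U$ is a pair of exchanged $4$-balls, and $V$ is the trace of two $2$-handles. In the second case $U$ is one invariant $4$-ball, and $V$, read backwards, is the trace of a $1$-handle.

\begin{lem}\label{lem:handle}
Let $A\in\cA_N$ and $A'\in\cA_{N'}$ be smooth and have the same image in $\cA(X^*)$, with invertible Dirac operator on $X^*$. They extend to a real connection on $V$ that is constant along $[0,1]\times X$ and flat on $U$. If a neck $[0,1]\times[0,r]\times\Sigma$ with $r$ large is inserted, the Dirac operator on $V$ with cylindrical ends has even index.
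\end{lem}

\begin{proof}
The connections give a flat connection along $\partial U$, whose components are simply connected. It is therefore the restriction of the spin connection of $U$. The real structure extends as in the proof of Lemma~\ref{lem:flat}(i).

We compute the complex index, ignoring $\tau$. Attach the ends to $V$ and apply \eqref{eq:rotation} along $\R\times[0,r]\times\Sigma$. Up to an error of norm at most $2/r$, this identifies the Dirac operator on $V\sqcup(\R\times\sC)$ with that on $(\R\times X^*)\sqcup U^*$, where
\[
U^*=U\cup\bigl((-\infty,0]\times N^*\bigr)\cup\bigl([0,1]\times(-\infty,0]\times\Sigma\bigr)\cup\bigl([1,\infty)\times N'^*\bigr).
\]
The operators on $\R\times\sC$ and $\R\times X^*$ are invertible, being of the form $\partial_t+D$ with $D$ self-adjoint and invertible. For a spinor on $U^*$ supported outside $U$, the Weitzenb\"ock formula gives $\|D\Phi\|\ge c\|\Phi\|$ with $c>0$. To see this, use the invertibility on the slices $N^*$ and $N'^*$ in the two outer pieces, and \eqref{eq:gap} in the middle piece. So the operator on $U^*$ is Fredholm. It is a spin Dirac operator, hence quaternionic, and its complex index is even. These operators do not depend on $r$, so for large $r$ the error does not change the index.
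\end{proof}

\section{The surgery relation}\label{sec:surgery}

Let $\gamma\subset\bar Y\setminus F$ be an oriented framed knot. Let $\Theta_1,\Theta_2,\Theta_3$ be the invariants of $F$ in the surgeries on $\gamma$ with coefficients $\infty,-1,0$. The knot lifts to two circles, so the three branched covers are fillings $N_1,N_2,N_3$ of type (T) of a single manifold $X$.

Give $H^1(T;\R)$ the coordinates $(m,x)$, the values of a class on the positive meridian and on the longitude of $\gamma$. Evaluation on the meridians of the three fillings, suitably oriented, gives the functionals
\[
f_1=m,\qquad f_2=x-m,\qquad f_3=-x,
\]
whose sum is zero. By Poincar\'e duality, the image of $H^1(X)^-$ in $H^1(T;\R)$ is a line $\Lambda$.

\begin{thm}\label{thm:surgery}
Let $\lambda'$ span a line obtained from $\Lambda$ by a sufficiently small counterclockwise rotation of the $(m,x)$-plane. Then
\[
\sum_{j=1}^3\sgn\bigl(f_j(\lambda')\bigr)\,\Theta_j=0 .
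\]
\end{thm}

\subsection{Orientations}
Let $\cT$ be the tangent space of $\cA(X^*)$, and let $\beta\colon\cT\to H^1(T;\R)$ be restriction to the end. By Lemma~\ref{lem:flat}, the operator $\delta\colon\cT\to\cZ(X)$ has index one. Its kernel is $H^1(X)^-$. The meridian and longitude form a positive basis for the boundary of the solid torus, and so a negative basis for $\partial X$. Stokes' theorem therefore gives
\begin{equation}\label{eq:stokes}
B(a,a')-B(a',a)=-\int_{\partial X}a\wedge a'=2\det\bigl(\beta(a),\beta(a')\bigr).
\end{equation}

For a nonzero functional $f$ on $H^1(T;\R)$, let $\cT_f=\ker(f\circ\beta)$. On $\cT_f$ the form $B$ is symmetric and $\delta$ has index zero, so $\det(\delta|_{\cT_f})$ has a standard orientation. Fix an orientation of $\det\delta$ on $\cT$. Using $f$ to orient $\cT/\cT_f$, we obtain a second, \emph{induced} orientation of $\det(\delta|_{\cT_f})$. Let $\eta(f)=\pm1$ be the ratio of the two.

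\begin{lem}\label{lem:sign}
For one of the two orientations of $\det\delta$, we have $\eta(f_j)=\sgn f_j(\lambda')$ for $j=1,2,3$.
\end{lem}

\begin{proof}
Let $H_0=\ker\delta\cap\ker\beta$. By \eqref{eq:stokes}, the image of $\delta$ is orthogonal to $H_0$. Replacing $\cT$ by $\cT/H_0$ and $\cZ(X)$ by $H_0^\perp$ removes the same factor from all the determinant lines, so we may assume $H_0=0$. Then $\delta$ is onto, its kernel is spanned by a single $h$, and $\lambda=\beta(h)$ spans $\Lambda$. Choose $h$ so that $\lambda'$ is a small rotation of $\lambda$.

If $f(\lambda)\ne0$, then $\delta|_{\cT_f}$ is invertible. The function $\eta$ is locally constant on the set of such $f$, and it is odd. So for one orientation of $\det\delta$ we have $\eta(f)=\sgn f(\lambda)$ on this set.

Now let $f(\lambda)=0$. Choose $a$ with $\det(\lambda,\beta(a))>0$, and consider the spaces $\ker\beta\oplus\R(h+ta)$, which equal $\cT_f$ at $t=0$. By \eqref{eq:stokes} and a count of indices, $\delta$ maps $\ker\beta$ isomorphically onto $h^\perp$. On these spaces $\delta$ thus reduces to the $1\times1$ matrix
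\[
\langle h,\delta(h+ta)\rangle=tB(h,a)=2t\det(\lambda,\beta(a)).
\]
At $t=0$ the standard orientation is by definition that of a negative number, so it is the limit of the standard orientations for $t<0$. Hence $\eta(f)$ is unchanged when $\ker f$ is turned slightly clockwise. This has the same effect on $f(\lambda)$ as turning $\lambda$ counterclockwise.
\end{proof}

\subsection{Proof of the surgery relation}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=3.6]
\fill[gray!25] (0.5,0)--(0.5,0.5)--(0,0.5)--cycle;
\fill[gray!25] (0.5,1)--(0.5,0.5)--(1,0.5)--cycle;
\draw[dashed] (0,0) rectangle (1,1);
\draw[thick] (0.5,0)--(0.5,1) (0,0.5)--(1,0.5) (0.5,0)--(0,0.5) (0.5,1)--(1,0.5);
\foreach \x in {0,1} \foreach \y in {0,1} \fill (\x,\y) circle (0.017);
\node at (0.35,0.35) {$\Delta$};
\node at (0.65,0.64) {$-\Delta$};
\node[right] at (0.5,0.2) {$\ell_1$};
\node[above] at (0.2,0.5) {$\ell_2$};
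\node at (0.18,0.18) {$\ell_3$};
\node at (0.83,0.83) {$\ell_3$};
\node[left] at (0,0) {$0$};
\end{tikzpicture}
\caption{The torus $\bT$ in the coordinates $(f_1,f_2)$.}
\label{fig:triangles}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:surgery}]
Identify $\bT$ with the set of triples $(f_1,f_2,f_3)\in(\R/\Z)^3$ with sum zero. By Lemma~\ref{lem:flat}, $\cA_{N_j}=\hol^{-1}(\ell_j)$, where $\ell_j=\{f_j=\frac12\}$. Let $\Delta\subset\bT$ be the image of the triangle
\[
\{(f_1,f_2,f_3)\in\R^3: f_1+f_2+f_3=1,\ f_j\le\tfrac12\}.
\]
Neither $\Delta$ nor $-\Delta$ contains $0$, and each $\ell_j$ is the union of one edge of each; see Figure~\ref{fig:triangles}. All three functions $f_j$ increase outwards across the corresponding edges of $\Delta$, and inwards across those of $-\Delta$.

We claim that $\omega_{N_j}=\omega_{N_k}$ over the vertex $\ell_j\cap\ell_k$. Let $W$ be an admissible cap for the $k$th filling, and let $V$ be as in Lemma~\ref{lem:handle}. In the quotient, adding $V$ attaches a $2$-handle away from $F$ and from the trace of its push. So $V\cup W$ is a cap for the $j$th filling, and it induces the same spin structure on $F$. The Gauss sums in \eqref{eq:weight} therefore agree, and the indices have the same parity by Lemma~\ref{lem:handle}. This proves the claim.

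We thus have a weight over $\partial\Delta$. Write $\hol^{-1}(\Delta)=\Delta\times\mathcal F$. The local system of orientations is pulled back from $\mathcal F$. Since $\partial\Delta$ is connected, any section over $\partial\Delta\times\mathcal F$ is also pulled back from $\mathcal F$. So the weight extends over $\Delta$, and likewise over $-\Delta$.

The section $\sw_X$ has index one, and its zero set over $\Delta\cup-\Delta$ is compact by Lemma~\ref{lem:proper}. Perturb it to be transverse to zero over every vertex, edge and face. There are then no zeros over the vertices. Over each triangle, the zeros of nonzero weight form a compact oriented $1$-manifold with locally constant multiplicity, whose boundary lies over the edges. The weighted count of this boundary is zero. Up to one sign for each triangle, it is the count of zeros over the edges with the induced orientations.

Adding the two triangles, we find that the Euler numbers over $\ell_1,\ell_2,\ell_3$ with the induced orientations have sum zero. By Proposition~\ref{prop:reduction} these numbers are $\eta(f_j)\Theta_j$. Lemma~\ref{lem:sign} completes the proof.
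\end{proof}

\section{Alexander polynomial at $i$}\label{sec:alex}

Let $(L_+,L_-,L_0)$ be an oriented skein triple. Apply Seifert's algorithm and add tubes away from the crossing. This gives a connected Seifert surface $F_0$ for $L_0$, and surfaces $F_\pm$ for $L_\pm$ obtained from $F_0$ by adding one band. Let $\gamma$ be a small unknot around the band, with its Seifert framing. Then $(-1)$-surgery on $\gamma$ turns $(S^3,F_+)$ into $(S^3,F_-)$. Denote the result of $0$-surgery by $(S^1\times S^2,F_{00})$.

\subsection{The zero-surgery}

\begin{prop}\label{prop:band}
$\Theta(S^1\times S^2,F_{00})=2\,\Theta(S^3,F_0)$.
\end{prop}

\begin{proof}
The disc bounded by $\gamma$ closes up to a sphere in $S^1\times S^2$, which meets $F_{00}$ in one arc across the band. Cutting along this sphere and filling in two balls gives $(S^3,F_0)$. The two branched covers are therefore fillings $N$ and $N'$ of the same $X$, of types (S) and (B). By Lemma~\ref{lem:flat}, $\cA_N$ is a double cover of $\cA_{N'}=\cA(X^*)$. The standard orientations agree, since both are defined by the $L^2$ pairing on $X$. By Proposition~\ref{prop:reduction} it suffices to show that
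\[
\omega_N(A_1)+\omega_N(A_2)=2\,\omega_{N'}(A'),
\]
where $A_1,A_2$ are the preimages of a smooth $A'$ with invertible Dirac operator on $X^*$.

Let $W$ be the cap of $(S^3,F_0)$ with $M=B^4$. Extend the real spin$^c$ structure of $A'$ over $W$, and let $Q$ be the resulting form on $H_1(F_0;\F)$. Attaching the cobordism $V$ of Lemma~\ref{lem:handle} adds a $1$-handle to $B^4$ and a band to the branch surface. Thus $V\cup W$ is the cap of $(S^1\times S^2,F_{00})$ with $M=S^1\times B^3$, which we may use by Lemma~\ref{lem:weight}. By Lemma~\ref{lem:handle}, the indices for $A_1$, $A_2$ and $A'$ all have the same parity.

The structures on $V\cup W$ for $A_1$ and $A_2$ differ by regluing with $-1$ across the handle. By \ref{in:spin}, the corresponding spin structures on $F_{00}$ differ by regluing with $-1$ across the band. Their quadratic forms both restrict to $Q$ on $H_1(F_0;\F)$, and they differ on every other class. The two Gauss sums therefore add up to twice the Gauss sum of $Q$.
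\end{proof}

\subsection{The skein relation}
For a connected Seifert surface $F\subset S^3$ and a basis $a_1,\dots,a_b$ of $H_1(F;\Z)$, let $S$ be the symmetrized Seifert matrix. Its entries are $S_{jk}=\lk(a_j^++a_j^-,a_k)$, where $a_j^\pm$ are the two push-offs. Let $b_-$ be the number of negative eigenvalues of $S$, so that $(-1)^{b_-}=\sgn\det(S+\varepsilon)$ for small $\varepsilon>0$. Put
\[
\widetilde\Theta(F)=(-1)^{b_-}\,\Theta(S^3,F).
\]

\begin{prop}\label{prop:skein}
$\widetilde\Theta(F_+)-\widetilde\Theta(F_-)=-2\,\widetilde\Theta(F_0)$.
\end{prop}

\begin{proof}
Choose the basis so that $a_2,\dots,a_b$ lie in $F_0$ and $\lk(a_1,\gamma)=1$. Then $S_-$ is obtained from $S_+$ by adding $2$ to the first diagonal entry, and $S_0$ by deleting the first row and column. Writing $d_\bullet=\det(S_\bullet+\varepsilon)$, we have $d_-=d_++2d_0$.

We compute the line $\Lambda$ of Section~\ref{sec:surgery}. Let $\bar X$ be the exterior of $F_+\sqcup\gamma$ in $S^3$. The manifold $X$ of that section consists of two copies of $\bar X$, glued along the double of $F_+$ by its reflection. By the Mayer--Vietoris sequence, $H^1(X)^-$ is the space of $h\in H^1(\bar X;\R)$ with $h(a_j^++a_j^-)=0$ for all $j$. By Alexander duality we can write $h=m\lk(\,\cdot\,,\gamma)+\sum_kv_k\lk(\,\cdot\,,a_k)$. This class takes the values $m$ and $v_1$ on the meridian and longitude of $\gamma$. Hence
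\[
\Lambda=\{(m,v_1):S_+v+2me_1=0\}.
\]

For small $\varepsilon>0$, put
\[
\phi(\varepsilon)=\langle e_1,(S_++\varepsilon)^{-1}e_1\rangle=d_0/d_+ .
\]
The line spanned by $(1,-2\phi(\varepsilon))$ tends to $\Lambda$ as $\varepsilon\to0$. Indeed, if $e_1=S_+y$ for some $y$, then $\phi\to y_1$ and $(1,-2y_1)\in\Lambda$. Otherwise $\phi\to\infty$ and $m=0$ on $\Lambda$. Since $\phi'<0$, the line turns counterclockwise as $\varepsilon$ increases. We may therefore take $\lambda'=(d_+,-2d_0)$ in Theorem~\ref{thm:surgery}. Then
\[
\bigl(f_1(\lambda'),f_2(\lambda'),f_3(\lambda')\bigr)=(d_+,-d_-,2d_0),
\]
and the theorem reads
\[
\widetilde\Theta(F_+)-\widetilde\Theta(F_-)+\sgn(d_0)\,\Theta(S^1\times S^2,F_{00})=0 .
\]
By Proposition~\ref{prop:band}, the last term is $2\widetilde\Theta(F_0)$.
\end{proof}

\subsection{Proof of the formula}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $z=i\sqrt2$ and $I(L)=(-z)^{1-|L|}\,\widehat\chi(L)$. We must show that $I(L)=\nabla_L(z)$.

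Let $F$ be a connected Seifert surface for $L$, with first Betti number $b=2g+n-1$, where $n=|L|$. Since $\sigma(L)+\nullity(L)=b-2b_-$, the exponent in \eqref{eq:normalization} is $\epsilon(L)=b_--g-(n-1)$. Proposition~\ref{prop:theta} and $z^2=-2$ give
\[
\widetilde\Theta(F)=(-2)^g(-1)^{n-1}\,\widehat\chi(L)=z^b\,I(L).
\]
The first Betti number of $F_0$ is one less than that of $F_\pm$, so Proposition~\ref{prop:skein} becomes
\[
I(L_+)-I(L_-)=z\,I(L_0).
\]

For the unknot, take $F$ to be a disc and $Y$ the round sphere. By \eqref{eq:weitz}, the only monopole is the spin connection with $\Phi=0$, and it is nondegenerate. On the cap $B^4$ the Dirac operator is quaternionic and so has even index. Hence $\Theta=1$, and $I=1$ for the unknot.

A link invariant is determined by the Conway relation and its value on the unknot. Therefore $I(L)=\nabla_L(i\sqrt2)=\Delta_L(i)$ for every oriented link $L$.
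\end{proof}

\end{document}
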